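\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\tM}{\widetilde M}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Asymptotics of Orthogonal Polynomials and Toeplitz Determinants\\ for Weights with Essential Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
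\maketitle

\begin{abstract}
We find the asymptotics of Toeplitz determinants, orthogonal polynomials and recurrence coefficients for weights on the unit circle with finitely many zeros of infinite order, such as $\exp(-|\theta|^{-\gamma})$ for any $\gamma>0$, or $\exp(-\log^2|\theta|)$. The zeros may have different strengths, algebraic singularities may also be present, and Szeg\H{o}'s condition is not assumed. The determinant is obtained up to a factor $1+o(1)$, which extends the Fisher--Hartwig formula to such weights. The proof is by Riemann--Hilbert methods and needs no parametrix at the zeros themselves.
\end{abstract}

\section{Introduction}

The subject of this paper is the sequence of polynomials $\varphi_n=\kappa_n\Phi_n$, with $\Phi_n$ monic and $\kappa_n>0$, that are orthonormal on the circle $z=e^{i\theta}$ with respect to $w\,dm$, $dm=d\theta/2\pi$, together with the Toeplitz determinants
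\[
D_n(w)=\det\Big(\int e^{-i(j-k)\theta}w\,dm\Big)_{j,k=0}^{n-1}.
\]
The weight has the form
\begin{equation}\label{weight}
w=fe^{-Q},\qquad f(\theta)=\prod_k|e^{i\theta}-e^{i\vartheta_k}|^{2\alpha_k},\qquad \alpha_k>-\tfrac12,
\end{equation}
where the product is finite, possibly empty, and $Q\to+\infty$ faster than logarithmically at points $\theta_1,\dots,\theta_g$. We call these points \emph{essential zeros}. All the $\theta_j$ and $\vartheta_k$ are distinct modulo $2\pi$.

Let $d(\theta)$ be the distance from $\theta$ to $\{\theta_j\}+2\pi\mathbb Z$, and let $\U_\eta=\{|\Im\theta|<\eta\,d(\Re\theta)\}$. A \emph{gauge} is a continuous non-increasing function $q\colon(0,\infty)\to[1,\infty)$ with $q(x/2)\le Kq(x)$. We assume that for some $K\ge1$, some small $\eta,x_0>0$ and some gauges $q_1,\dots,q_g$:
\begin{enumerate}\itemsep=0pt
\item[(H1)] $Q$ is $2\pi$-periodic, holomorphic in $\U_\eta$ and real on the real axis, and $|Q'(\theta)|\le Kq_j(d(\theta))/d(\theta)$ when $\theta_j$ is the zero nearest to $\theta$;
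\item[(H2)] $|Q(\theta_j+x)-Q(\theta_j-x)|\le Kq_j(x)$ for $0<x\le x_0$;
\item[(H3)] $-xQ'(\theta_j+x)\ge q_j(|x|)/K$ and $Q''(\theta_j+x)\ge0$ for $0<|x|\le x_0$;
\item[(H4)] $q_j(x)\to\infty$ as $x\to0$.
\end{enumerate}
For example, $Q$ may be a real analytic function plus $\sum_jc_j|z-e^{i\theta_j}|^{-\gamma_j}$, with arbitrary $c_j,\gamma_j>0$. Any of these terms may be replaced by $c_j\log^p(4/|z-e^{i\theta_j}|)$ with $p>1$.

The polynomials obey the recurrence $\Phi_n=z\Phi_{n-1}+\Phi_n(0)\Phi_{n-1}^*$, where $\Phi_n^*(z)=z^n\overline{\Phi_n(1/\bar z)}$. The numbers $\Phi_n(0)$ are thus the recurrence coefficients.

Essential zeros obstruct the usual analysis in two ways. If $Q$ is not integrable, then $w$ has no Szeg\H{o} function, and in any case no local solution of the Riemann--Hilbert problem is known at a general zero of this kind. Both difficulties are avoided by working with an equilibrium measure. Put $\nu=n+\sum_k\alpha_k$, and let $d\mu=\rho\,dm$ attain the minimum
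\[
\E_\nu(Q)=\min_{\mu\ge0,\ \int d\mu=\nu}\Big\{\iint\log\frac1{|e^{i\theta}-e^{iy}|}\,d\mu(\theta)\,d\mu(y)+\int Q\,d\mu\Big\}.
\]
Define $\delta_j$ by $\nu\delta_j=q_j(\delta_j)$, and let $\delta=\max\delta_j$. We show that for large $n$ the support $\B$ of $\mu$ is the circle with one gap $(e_j^-,e_j^+)$ removed around each $\theta_j$. The half-width $r_j$ of this gap is comparable to $\delta_j$, and $\rho\sim\rho_j^\pm|\theta-e_j^\pm|^{1/2}$ at its edges. Set
\begin{equation}\label{defs}
\Lambda_j=\tfrac1{16}\big(\rho_j^-\rho_j^+(2r_j)^3\big)^{1/2},\qquad
v(\theta)=\ell-2\int\log\frac1{|e^{i\theta}-e^{iy}|}\,d\mu(y),
\end{equation}
where $\ell$ is the constant for which $v=Q$ on $\B$. Our main result is the following.

\begin{thm}\label{T1}
Under {\rm(H1)--(H4)}, as $n\to\infty$,
\begin{equation}\label{main}
D_n(w)=D_n(f)\,\exp\Big(-\E_\nu(Q)+\sum_k\alpha_kQ(\vartheta_k)\Big)\prod_{j=1}^g\frac{e^{\zeta'(-1)}}{\Lambda_j^{1/12}}\,\big(1+o(1)\big),
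\end{equation}
where $\zeta$ is the Riemann zeta function.
\end{thm}

The first factor is given by Widom's theorem \cite{W73}: with $G$ the Barnes function,
\begin{equation}\label{widom}
D_n(f)\sim\prod_kn^{\alpha_k^2}\frac{G(1+\alpha_k)^2}{G(1+2\alpha_k)}\prod_{k<l}|e^{i\vartheta_k}-e^{i\vartheta_l}|^{-2\alpha_k\alpha_l}.
\end{equation}
In terms of Fourier coefficients, $\ell=v_0$ and $\E_\nu(Q)=\nu v_0-\sum_{k\ge1}k|v_k|^2$. So \eqref{main} is the Fisher--Hartwig expression for the regularized weight $fe^{-v}$, multiplied by one universal factor for each essential zero.

The same weight governs the polynomials. Let $u=v-\log f$, let $\tilde u$ be its conjugate function, and put
\[
\D(z)=\exp\Big(-\frac12\int\frac{e^{iy}+z}{e^{iy}-z}\,u(y)\,dm(y)\Big),\qquad \Omega_j=n\theta_j-\tilde u(\theta_j).
\]

\begin{thm}\label{T2}
Under {\rm(H1)--(H4)}, as $n\to\infty$,
\[
\Phi_n(0)=\frac12\sum_{j=1}^gr_je^{i\Omega_j}+O\Big(\delta^3+\frac1n\Big),\qquad
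\kappa_n^{-2}=e^{-\ell}\Big(1+O\Big(\delta^2+\frac1n\Big)\Big),
\]
and $\varphi_n^*(z)\D(z)=1+O(\delta)$ locally uniformly in $|z|<1$.
\end{thm}

Note that $1/n=o(\delta_j)$ by (H4). For zeros of power type the scales are explicit. Write $\mathsf B(\gamma)=\Gamma(\frac{\gamma+1}2)\big/\big(\sqrt\pi\,\Gamma(\frac\gamma2+1)\big)$.

\begin{cor}\label{C1}
Let $Q$ be periodic, holomorphic in $\U_\eta$ and real on the real axis. Suppose that $Q(\theta_j\pm x)\sim c_jx^{-\gamma_j}$ as $x\to0$ in $|\Im x|<\eta\Re x$, where $c_j,\gamma_j>0$. Then both theorems apply, and
\[
r_j\sim\Big(\frac{c_j\gamma_j\mathsf B(\gamma_j)}n\Big)^{1/(1+\gamma_j)},\qquad \Lambda_j\sim\frac{1+\gamma_j}4\,nr_j .
\]
If $\max\gamma_j\ge1$, then $\log\kappa_n^2\sim\frac14\sum_j\sum_{k\le n}\big(c_j\gamma_j\mathsf B(\gamma_j)/k\big)^{2/(1+\gamma_j)}$. For the weight $w=\exp(-2a/\sin^2\frac\theta2)$, $a>0$,
\begin{equation}\label{example}
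\log D_n(w)=-\frac94a^{2/3}n^{4/3}-\frac34a^{4/3}n^{2/3}-\frac{\log n}{18}+\frac{a^2}{12}-\frac{\log a}{36}-\frac1{12}\log\frac32+\zeta'(-1)+o(1).
\end{equation}
\end{cor}

\begin{cor}\label{C2}
Let $w_0$ be a weight on $[-1,1]$ such that $w_0(\cos\theta)|\sin\theta|$ has the form \eqref{weight} and satisfies {\rm(H1)--(H4)}. Let $xp_n=b_np_{n+1}+a_np_n+b_{n-1}p_{n-1}$ be the recurrence for its orthonormal polynomials. With $r_j$ and $\Omega_j$ taken at degree $2n$, and with errors $O(\delta^2\log^2n+1/n)$,
\[
a_n\approx\sum_{0<\theta_j<\pi}r_j\sin\theta_j\sin\Omega_j,\qquad
b_n\approx\frac12+\frac12\sum_{0<\theta_j<\pi}r_j\sin\theta_j\sin(\Omega_j+\theta_j).
\]
In particular, $b_n=\frac12+\frac12(-1)^n(2n)^{-1/3}(1+o(1))$ for $w_0(x)=e^{-1/x^2}$.
\end{cor}

The proof has two parts. The first is a steepest descent analysis in which each zero is hidden inside a shrinking gap, so that only Airy parametrices are needed near it. The second is a comparison: we deform $Q$ into a potential for which the essential zeros become algebraic zeros of a large fixed order $2A$. Along the way, the logarithm of the ratio of the two sides of \eqref{main} changes by only $O(1/A)+o(1)$. The constant then comes from \eqref{widom}, on letting $A\to\infty$. The paper is arranged as follows.
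\begin{itemize}\itemsep=0pt
\item Section \ref{S2} states the properties of $\mu$ and $\D$ that we need.
\item Section \ref{S3} analyzes the Riemann--Hilbert problem and proves Theorem \ref{T2}.
\item Section \ref{S4} estimates the variation of the determinant under a deformation of $Q$.
\item Section \ref{S5} proves Theorem \ref{T1} and the corollaries.
\item Appendices \ref{AppA} and \ref{AppB} contain the calculations for the equilibrium measure.
\end{itemize}

We do not treat potentials that are only finitely smooth, potentials that grow faster than every power of $1/d$, or zeros whose two sides violate (H2). We also obtain no rate for the $o(1)$ in \eqref{main}.

The effect of zeros and singularities of the weight has been studied since the work of Szeg\H{o}. Algebraic singularities are described by the Fisher--Hartwig formula \cite{W73,DIK}, and weights vanishing on an arc by Widom's theorem \cite{W71}. Essential zeros lie between these two cases. Conway and Deift \cite{CD}, whose analysis of a logarithmic singularity was continued in \cite{DP}, mention zeros like $e^{-1/x^2}$ in connection with the sum rules of Simon and others \cite{Simon}. Rosenblatt \cite{Ros} found the prediction error $\kappa_n^{-2}$ for a weight of Pollaczek type, and this was extended in \cite{BGT}. Borichev, Kononova and Sodin \cite{BKS} determined $\log\kappa_n$ up to constant factors under much weaker regularity than ours, and suggested that potential theory should give more. For weights that vanish rapidly at the endpoints of an interval, Levin and Lubinsky \cite{LL1,LL2} obtained the asymptotics of the polynomials and the leading behavior of the recurrence coefficients; they allow less smoothness and faster decay than we do. Hankel determinants of particular semiclassical weights of that kind are studied in \cite{MC,MW}. To our knowledge, neither \eqref{main} nor the superposition law for $\Phi_n(0)$ was previously known for a general class of essential zeros.

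The shape of the factor $\Lambda_j^{-1/12}$ is that of the genus one free energy of matrix models \cite{ACKM}. Rigorous expansions for varying weights with gaps of fixed size are given in \cite{BG,CFWW}. Interpolation of the potential is a standard device, used for instance in \cite{BI}, and the closedness argument in Lemma \ref{Ltheta} is an instance of the calculation in \cite{Ber}.

\section{The equilibrium measure and the Szeg\H{o} function}\label{S2}

In Sections \ref{S2}--\ref{S4} and Appendix \ref{AppA} we use only (H1)--(H3). Put
\[
N_j=\nu\delta_j=q_j(\delta_j),\qquad \varepsilon=\delta\log^2\nu .
\]
We assume that $\varepsilon$ is sufficiently small and, from Section \ref{S3} on, that every $N_j$ is sufficiently large. These thresholds, and all constants $c,C>0$, depend only on $K,\eta,x_0$ and the $\theta_j,\vartheta_k,\alpha_k$. This uniformity is used in Section \ref{S5}. With $p=\log_2K$ we have
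\begin{equation}\label{gauge}
q_j(x)\le CN_j(\delta_j/x)^p\quad(x\le\delta_j),\qquad \nu^{-1}\le\delta_j\le\big(Cq_j(1)/\nu\big)^{1/(1+p)},
\end{equation}
so under (H4) both assumptions hold for large $n$.

We take $4x_0$ smaller than the distances between the points $\theta_j,\vartheta_k$. When an estimate involves both $\theta$ and $j$, it is understood that $\theta_j$ is the zero nearest to $\theta$ and that $d=d(\theta)$. Primes denote $d/d\theta$. The subscripts $\pm$ denote boundary values from $\pm\Im\theta>0$, so the $+$ side is the inside of the circle. The components of $\B$ are called bands.

\subsection{The equilibrium measure}

Let $\tau_j$ be the midpoint of the $j$th gap, and define, with principal square roots,
\[
s(\theta)=\prod_j\bigg(1-\frac{\sin^2(r_j/2)}{\sin^2((\theta-\tau_j)/2)}\bigg)^{1/2}.
\]
This function is analytic off the closed gaps and tends to $1$ at $\pm i\infty$. On the $j$th gap, $s_+=-s_-=i|s|\sgn(\theta-\tau_j)$. The next three propositions are proved in Appendix \ref{AppA}. In them $\nu$ may be any large real number.

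\begin{prop}\label{P1}
The support of $\mu$ has exactly $g$ gaps $(e_j^-,e_j^+)\ni\theta_j$, and $|e_j^\pm-\theta_j|\asymp\delta_j$. For each fixed $c'>0$ the following hold, with constants that may depend on $c'$.
\begin{enumerate}\itemsep=0pt
\item[(a)] $\rho=sh$ on $\B$, where $h$ is holomorphic in $\U_\eta$. We have $h\ge c\nu$ on $\B$, and $|h|\le C\nu$ on $\U_{\eta/2}\cap\{d\ge c'\delta_j\}$.
\item[(b)] $v\in C^1$, $|v'|\le C\nu$, and $\tilde v'=\nu-\rho$.
\item[(c)] The function $U=Q-v$ satisfies $U'=is_+h$ in the gaps. At points of the $j$th gap at distance at least $c'\delta_j$ from its edges, $U\ge cN_j\big(1+\log^+(\delta_j/d)\big)$.
\end{enumerate}
\end{prop}

We write $\rho$ also for the continuation $sh$. Now consider a family $Q_t=Q_0+t\dot Q$, with $t$ in an interval, that satisfies (H1)--(H3) uniformly. Suppose that $\dot Q$ satisfies (H1) and (H2) with gauges $\hat q_j$, and put
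\[
\beta_j=\hat q_j(\delta_j)/N_j,\qquad\beta=\max_j\beta_j .
\]
Dots denote $t$-derivatives at fixed $\theta$ and $\nu$.

\begin{prop}\label{P2}
The edges and $h$ are $C^1$ in $t$, and
\[
|\dot e_j^\pm|\le C\beta\delta_j,\qquad \|\partial_t\tilde v\|_\infty\le C\beta\nu\varepsilon,\qquad |s\dot\rho|\le C\beta\nu\quad\text{for }|\theta-e_j^\pm|\le c\delta_j .
\]
\end{prop}

\begin{prop}\label{P3}
Fix $Q$ and $j$, and put $q(x)=-xQ'(\theta_j+x)$. Suppose that, for some $\gamma\ge0$ and as $x\downarrow0$,
\[
\frac{xQ'(\theta_j+xy)}{q(x)}\to-\frac{\sgn y}{|y|^{1+\gamma}}\quad(y\in\mathbb R\setminus\{0\}),\qquad Q(\theta_j+x)-Q(\theta_j-x)=o(q(x)).
\]
Then $\nu r_j\sim\mathsf B(\gamma)q(r_j)$ and $\Lambda_j\sim(1+\gamma)\nu r_j/4$ as $\nu\to\infty$.
\end{prop}

\subsection{The function $\D$ and the phase $\psi$}

Put $\psi=n\theta-\tilde u$. We use the formula for $\D$ on both sides of the circle. Since $\int\log f\,dm=0$,
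\begin{equation}\label{Dprops}
\D(0)=e^{-\ell/2},\qquad\D(\infty)=e^{\ell/2},\qquad 2\log\D_\pm=\mp u-i\tilde u .
\end{equation}
The conjugate function of $\log|1-z|^{2\alpha}$ is $\alpha(\theta-\pi)$ on $(0,2\pi)$. Hence Proposition \ref{P1}(b) shows that $\psi'=\rho$ away from the $\vartheta_k$, and that $\psi$ jumps by $-2\pi\alpha_k$ at $\vartheta_k$. In particular $\psi=\Omega_j$ throughout the $j$th gap.

We continue $\psi$ from each arc of $\B\setminus\{\vartheta_k\}$ by $\psi'=sh$. Near an edge $e=e_j^\pm$ we put
\[
\phi=-i(\psi-\Omega_j)=-i\int_e^\theta sh .
\]
By Proposition \ref{P1}(c), $\phi_-=-\phi_+=U$ on the gap.

\begin{lem}\label{Llens}
There is $\eta_0>0$ with the following property. If $\Re\theta\in\B$ and $c'd\le\pm\Im\theta\le\eta_0d$, then $|e^{\pm i\psi(\theta)}|\le e^{-c\nu d}$, where $c$ depends on $c'$.
\end{lem}

\begin{proof}
By Cauchy's estimate $|h'|\le C\nu/d$. So for small $\eta_0$ we have $|h|\ge c\nu$ and $|\arg h|\le\pi/8$ on the segment from $\Re\theta$ to $\theta$. On this segment the $j$th radicand in $s$ has non-negative real part and the others are $1+O(\delta^2)$, so $|\arg s|\le\pi/4+O(\delta^2)$. Also $|s|\ge c$ on the half of the segment nearer to $\theta$. Now integrate $\Re(sh)$ along the segment.
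\end{proof}

\section{The Riemann--Hilbert approach}\label{S3}

We use the Pauli matrices $\sigma_1,\sigma_3$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Functions of $z$ are also regarded as periodic functions of $\theta$. Cauchy integrals of matrix functions are taken in the variable $z$.

\subsection{Riemann--Hilbert problem for $Y$}

By \cite{FIK,BDJ} (see also \cite{DIK}), there is a matrix function $Y$, analytic off the circle and with $\det Y=1$, such that
\[
Y_+=Y_-\mat1{z^{-n}w}01,\qquad Yz^{-n\sigma_3}\to I\quad(z\to\infty).
\]
Its first column is $(\Phi_n,-\kappa_{n-1}^2\Phi_{n-1}^*)^T$. Its second column is the Cauchy transform of $z^{-n}w$ times the first, so $Y_{12}(0)=\kappa_n^{-2}$. Let $\mathcal K_n=\sum_{k<n}|\varphi_k|^2$. The Christoffel--Darboux formula and the jump relation give
\begin{equation}\label{CDf}
\mathcal K_n=-iz^{-n}(Y^{-1}Y')_{21},\qquad w\mathcal K_n=W_--W_+,\qquad\text{where }W=-i(Y^{-1}Y')_{11}.
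\end{equation}

\subsection{The transformations $Y\to T\to S$}

Let $\Xi=z^n\D$ for $|z|>1$ and $\Xi=\D^{-1}$ for $|z|<1$, and put $T=e^{\ell\sigma_3/2}\,Y\,\Xi^{-\sigma_3}$. By \eqref{Dprops}, $T(\infty)=I$ and
\[
T_+=T_-\mat{e^{i\psi}}{e^{-U}}0{e^{-i\psi}} .
\]
On $\B$, where $U=0$, the jump equals
\[
\mat10{e^{-i\psi}}1J\mat10{e^{i\psi}}1 .
\]

Fix a small $\eta_1>0$. Draw a disc of radius $\eta_1\delta_j$ about each edge $e_j^\pm$ and a disc of radius $\eta_1$ about each $\vartheta_k$. Open a lens around each arc of $\B\setminus\{\vartheta_k\}$, with $\Re\theta\in\B$ and $|\Im\theta|\asymp\eta_1d$ on the lips outside the discs. Put
\[
S=T\mat10{\mp e^{\pm i\psi}}1
\]
in the upper and lower halves of the lenses respectively, and $S=T$ elsewhere. Then $S$ has the jump $J$ on the bands, the jump $\left(\begin{smallmatrix}1&0\\e^{\pm i\psi}&1\end{smallmatrix}\right)$ on the lips, and the jump of $T$ on the gaps.

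\subsection{The parametrices}

\emph{The outer parametrix.} We need $M$ with $M(\infty)=I$, with jump $J$ on the bands, and with jump $e^{i\Omega_j\sigma_3}$ on the $j$th gap. Write $M=\tM$ for $|z|>1$ and $M=\tM J$ for $|z|<1$. Then $\tM$ must be analytic off the gaps, with jump $-J_j$ on the $j$th gap, where $J_j=e^{i\Omega_j\sigma_3}J$. Since $J_j^2=-I$, the matrix
\[
M_j=\exp(\lambda_jJ_j),\qquad\lambda_j(z)=\frac i4\log\frac{z-e^{ie_j^+}}{z-e^{ie_j^-}},\qquad\lambda_j(\infty)=0,
\]
has this jump. On the circle $C_j=\{|\theta-\theta_j|=x_0/2\}$ we have $M_j=I+O(\delta_j)$. We therefore put $\tM=XM_j$ inside $C_j$ and $\tM=X$ outside all these circles, where $X=I+O(\delta)$ solves the small-norm problem $X_{\rm out}=X_{\rm in}M_j$ on the $C_j$, $X(\infty)=I$.

Then $\det\tM=1$, and $\tM$ is bounded outside the edge discs. The terms of order $k$ in the Neumann series are built from products of $k$ of the off-diagonal matrices $J_j$. As $\lambda_j(0)=-r_j/2$, it follows that
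\begin{equation}\label{M0}
\tM_{11}(0)=1+O(\delta^2),\qquad\tM_{12}(0)=-\frac12\sum_jr_je^{i\Omega_j}+O(\delta^3).
\end{equation}

\emph{The edges.} Near $e_j^\pm$, multiply $S$ on the right by $e^{-i\Omega_j\sigma_3/2}$ above the real axis and by $e^{i\Omega_j\sigma_3/2}$ below it. The jumps become those of the Airy model problem of \cite{DKMVZ}, in the variable $(3U/4)^{2/3}$. By Proposition \ref{P1} this variable is conformal in the disc, with bounded distortion, and $|\phi|\asymp N_j$ on the boundary. We choose the lips in the disc to be preimages of the model rays. The Airy parametrix $P$ has the same jumps as $S$, and $SP^{-1}$ is analytic in the disc. On the boundary, the expansion of the Airy function gives
\begin{equation}\label{Airy}
PM^{-1}=I+\Delta+O(N_j^{-2}),\qquad\Delta=\frac{\tM Z\tM^{-1}}{36\,\phi},\qquad
Z=e^{i\Omega_j\sigma_3/2}(\sigma_3\mp6i\sigma_1)e^{-i\Omega_j\sigma_3/2}\ \text{ at }e_j^\pm .
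\end{equation}
The matrix $\Delta$ is traceless and meromorphic in the disc, with its only pole at the edge.

\emph{The points $\vartheta_k$.} Here $\psi=\mathrm{const}+\xi-\pi\alpha_k\sgn\Re\xi$, where $\xi=\int_{\vartheta_k}^\theta\rho$ is conformal and $|\xi|\asymp\nu$ on the boundary of the disc. After the constant is removed as above, the local problem in the variable $\xi$ is, up to constant diagonal factors, the model problem for the weight $|\xi|^{2\alpha_k}$. It is solved in \cite{Van,KV} by Bessel functions of orders $\alpha_k\pm\frac12$. This gives a parametrix $P$ such that $SP^{-1}$ is analytic in the disc and $PM^{-1}=I+O(1/\nu)$ on its boundary.

\subsection{The transformation $S\to R$}

Put $R=SP^{-1}$ in the discs and $R=SM^{-1}$ elsewhere. Then $R(\infty)=I$ and $R_+=R_-V$ on a contour $\Sigma$. This contour consists of the boundaries of the discs, oriented clockwise, and the parts of the lips and gaps outside the discs. Let $R^{(1)}$ be the sum of the principal parts of $\Delta$ at all the edges, in the variable $z$.

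Let $\Gamma\subset\U_{\eta/2}$ consist of $g$ counterclockwise loops, one around each band together with its lenses and discs. We choose $\Gamma$ to keep a distance $\asymp d$ from the lips and discs, to have length $O(x)$ in each region $x\le d\le2x$, and to cross the gaps vertically at points where $d\asymp\delta_j$. Let $\mathcal I_j\ni\theta_j$ be the part of the $j$th gap that lies outside $\Gamma$.

\begin{lem}\label{LR}
At any fixed distance from $\Sigma$ we have $R=I+O(1/\nu)$. Moreover,
\begin{align}
R^{-1}R'-R^{(1)\prime}&=O\Big(\frac1{\nu N_jd^2}+\frac1\nu\Big)&&\text{on }\Gamma,\label{Rest}\\
w\mathcal K_n&\le C\delta_j^{-1}e^{-U}&&\text{on }\mathcal I_j .\label{deep}
\end{align}
\end{lem}

\begin{proof}
Let $\Sigma_j$ be the part of $\Sigma$ within $x_0$ of $\theta_j$, and let $\Sigma_0$ be the rest. On $\Sigma_0$ we have $V-I=O(1/\nu)$. Set $\Delta=0$ off the edge circles. By \eqref{Airy}, Lemma \ref{Llens} and Proposition \ref{P1}(c),
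\[
\|V-I\|_{L^\infty(\Sigma_j)}\le\frac C{N_j},\qquad\|V-I\|_{L^1(\Sigma_j)}\le\frac C\nu,\qquad\|V-I-\Delta\|_{L^1(\Sigma_j)}\le\frac C{\nu N_j}.
\]
Hence $\|V-I\|_{L^2(\Sigma_j)}\le C(\nu N_j)^{-1/2}$.

The contours $\Sigma$ are uniformly Carleson, so the Cauchy operators on $L^2(\Sigma)$ are uniformly bounded \cite{David}. Small-norm theory shows that $R-I$ is the Cauchy integral of $\Upsilon=R_-(V-I)$ and that $\|R_--I\|_{L^2(\Sigma)}\le C\nu^{-1/2}$. Consequently $\|\Upsilon\|_{L^1(\Sigma)}+\|\Upsilon\|_{L^2(\Sigma_0)}\le C/\nu$, which proves the first claim.

The sets $\Sigma_1,\dots,\Sigma_g$ are separated from one another, so
\[
\|R_--I\|_{L^2(\Sigma_j)}\le C\|\Upsilon\|_{L^2(\Sigma_j)}+\frac C\nu\le\frac C{N_j}\|R_--I\|_{L^2(\Sigma_j)}+\frac C{\sqrt{\nu N_j}} .
\]
Thus $R_--I$ and $\Upsilon$ are $O((\nu N_j)^{-1/2})$ in $L^2(\Sigma_j)$, and $\|\Upsilon-\Delta\|_{L^1(\Sigma_j)}\le C/(\nu N_j)$. Outside the discs, the Cauchy integral of $\Delta$ is $R^{(1)}$. Therefore on $\Gamma$
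\[
R-I=O\Big(\frac1{\nu d}\Big),\qquad R'=O\Big(\frac1{\nu d^2}\Big),\qquad R'-R^{(1)\prime}=O\Big(\frac1{\nu N_jd^2}+\frac1\nu\Big).
\]
These bounds hold up to the points where $\Gamma$ crosses the gaps. Indeed, within $c\delta_j$ of such a point $V$ is analytic and $V-I=O(e^{-cN_j})$, so $\Sigma$ can be pushed to either side. Since $\nu d\ge cN_j$, \eqref{Rest} follows.

In a $c\delta_j$-neighborhood of $\mathcal I_j$ we have $T=RM$. The $L^2$ bound on $\Upsilon$ gives $|T|\le C(1+\sqrt{\delta_j/|\Im\theta|})$ there. Up to the constant factor $e^{i\Omega_j}$, the first column of $T$ continues analytically across the gap. By the area mean value property this column is $O(1)$ on $\mathcal I_j$, and its derivative is $O(1/\delta_j)$. Finally, \eqref{CDf} gives $w\mathcal K_n=e^{-U}|T_{11}T_{21}'-T_{21}T_{11}'|$, which proves \eqref{deep}.
\end{proof}

\subsection{A formula for the recurrence coefficients}

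\begin{proof}[Proof of Theorem \ref{T2}]
At $z=0$ we have $Y=e^{-\ell\sigma_3/2}R\,\tM Je^{\ell\sigma_3/2}$. Hence $\Phi_n(0)=-(R\tM)_{12}(0)$ and $\kappa_n^{-2}=e^{-\ell}(R\tM)_{11}(0)$. The first two formulas now follow from \eqref{M0} and Lemma \ref{LR}.

Given a closed subset of $|z|>1$, choose $\eta_1$ so small that the lenses and discs stay away from it. On this set $\Phi_n=e^{-\ell/2}z^n\D\,(R\tM)_{11}$, so $\varphi_n=z^n\D\,(1+O(\delta))$. Since $\overline{\D(1/\bar z)}=1/\D(z)$, this is the last assertion.
\end{proof}

\section{A comparison of determinants}\label{S4}

Define
\[
\mathcal R_n(Q)=\log\frac{D_n(fe^{-Q})}{D_n(f)}+\E_\nu(Q)-\sum_k\alpha_kQ(\vartheta_k)+\frac1{12}\sum_j\log\Lambda_j .
\]
Theorem \ref{T1} states that $\mathcal R_n(Q)\to g\zeta'(-1)$. This section is devoted to the following estimate.

\begin{prop}\label{Pdiff}
For a family $Q_t$ as in Proposition {\rm\ref{P2}}, there is a function $\Theta(t)=O(\delta)$ such that
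\[
\Big|\frac d{dt}\big(\mathcal R_n(Q_t)+\Theta(t)\big)\Big|\le C\sum_j\frac{\beta_j}{N_j}+C\beta\varepsilon\log\nu .
\]
\end{prop}

\subsection{A formula for the derivative}

We have $\partial_t\log D_n=-\int\dot Q\,w\mathcal K_n\,dm$. Differentiation under the integral is justified because $w$ vanishes at $\theta_j$ to order at least $cN_j$, while $\dot Q$ grows at most like a fixed power of $1/d$. The minimizing property of $\mu$ gives $\partial_t\E_\nu=\int\dot Q\,d\mu$.

Write $W=-i\,\Xi'/\Xi+\omega$. The first term is the Cauchy transform of the measure $\psi'dm$, which is $\mu$ minus point masses $\alpha_k$ at the $\vartheta_k$. By \eqref{CDf},
\begin{equation}\label{ident}
\frac d{dt}\Big(\log D_n+\E_\nu-\sum_k\alpha_kQ_t(\vartheta_k)\Big)=-\mathcal J(\dot Q,\omega),
\end{equation}
where
\[
\mathcal J(\chi,\omega)=\frac1{2\pi}\oint_\Gamma\chi\,\omega\,d\theta+\sum_j\int_{\mathcal I_j}\chi\,(\omega_--\omega_+)\,dm .
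\]
On and outside $\Gamma$ we have $T=RM$. Thus $\omega=\omega_0+\omega_1+\omega_2$, with
\[
\omega_0=-i(M^{-1}M')_{11},\quad\omega_1=-i(M^{-1}R^{(1)\prime}M)_{11},\quad\omega_2=-i\big(M^{-1}(R^{-1}R'-R^{(1)\prime})M\big)_{11}.
\]
All three terms vanish at $\theta=\pm i\infty$. The functions $\omega_0$ and $\omega_1$ are analytic across the gaps. They change sign across the bands, because $M^{-1}M'$ and $R^{(1)}$ are traceless.

\subsection{The remainder}

\begin{lem}\label{Lrem}
$|\mathcal J(\dot Q,\omega_2)|\le C\sum_j\beta_j/N_j+C\beta\varepsilon\log\nu$.
\end{lem}

\begin{proof}
By (H1) and (H2), the oscillation of $\dot Q$ on $\B$ is $O(\beta\nu\varepsilon)$. Choose a trigonometric polynomial $\mathsf p$ of degree at most $g$ with $\mathsf p(\theta_j)=\dot Q(e_j^+)$, whose non-constant coefficients are $O(\beta\nu\varepsilon)$.

In $\mathcal J(\mathsf p,\omega_2)$ the contour can be moved to two fixed horizontal lines, where $\omega_2=O(1/\nu)$. The constant term of $\mathsf p$ contributes nothing, since $\omega_2$ vanishes at $\pm i\infty$. Hence $\mathcal J(\mathsf p,\omega_2)=O(\beta\varepsilon)$.

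On $\Gamma$ we have
\[
|\dot Q-\mathsf p|\le C\beta_jN_j\log(2+d/\delta_j)+C\beta\nu\varepsilon d .
\]
Multiply by \eqref{Rest} and integrate over $c\delta_j\le d\le C$. This gives the stated bound for the integral over $\Gamma$.

On $\mathcal I_j$ the jump of $\omega_2$ is $w\mathcal K_n$, and $|\dot Q-\mathsf p|\le CN_j\big(\beta_j(\delta_j/d)^{p+1}+\beta\varepsilon\big)$. By \eqref{deep} and Proposition \ref{P1}(c), the integral over $\mathcal I_j$ is at most $CN_je^{-cN_j}(\beta_j+\beta\varepsilon)$.
\end{proof}

\subsection{Reduction to the edges}

For $l=0,1$ put $\hat\omega_l=\sgn(\Im\theta)\,\omega_l$. This function is analytic off the closed gaps. With $\Pi=\tM\sigma_3\tM^{-1}$,
\[
\hat\omega_0=\tfrac i2\tr(\sigma_3\tM^{-1}\tM'),\qquad\hat\omega_1=\tfrac i2\tr(R^{(1)\prime}\Pi).
\]

\begin{lem}\label{Lred}
For $l=0,1$, with $C_j$ oriented counterclockwise and $e$ running over all the edges,
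\[
\mathcal J(\dot Q,\omega_l)=-i\sum_e\Res_e(\dot\phi\,\hat\omega_l)+\frac i{2\pi}\sum_j\dot\Omega_j\oint_{C_j}\hat\omega_l\,d\theta .
\]
\end{lem}

\begin{proof}
Let $\chi=2\partial_t\log\D$. On the bands $\dot u=\dot Q$, so \eqref{Dprops} gives $\sgn(\Im\theta)\,\dot Q=i\dot\psi-\chi$ near $\B$. Thus $\dot Q\omega_l=(i\dot\psi-\chi)\hat\omega_l$ on $\Gamma$.

The function $\dot\psi\,\hat\omega_l$ is analytic across the bands, including at the $\vartheta_k$. So in its integral $\Gamma$ can be replaced by loops around the edges, passing through the ends of the $\mathcal I_j$. On these loops $i\dot\psi=i\dot\Omega_j-\dot\phi$. The product $\dot\phi\,\hat\omega_l$ is single-valued, since both factors change sign across the gap, and it gives the residues.

The function $\chi\hat\omega_l$ is analytic in each half-plane and vanishes at $\pm i\infty$. On the $j$th gap $\chi_++\chi_-=2i\dot\Omega_j$. By Cauchy's theorem,
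\[
-\oint_\Gamma\chi\,\hat\omega_l\,d\theta=-2i\sum_j\dot\Omega_j\int_{\mathcal I_j}\omega_l\,d\theta=i\sum_j\dot\Omega_j\int_{\mathcal I_j}(\hat\omega_{l,-}-\hat\omega_{l,+})\,d\theta .
\]
The two sides of $\mathcal I_j$ and the two edge loops form one loop around the $j$th gap, which we deform to $C_j$.
\end{proof}

\begin{lem}\label{Lres}
$\mathcal J(\dot Q,\omega_1)=\frac1{12}\frac d{dt}\sum_j\log\Lambda_j+O(\beta\varepsilon)$.
\end{lem}

\begin{proof}
On $C_j$ we have $\hat\omega_1=O(1/\nu)$, and $\dot\Omega_j=O(\beta\nu\varepsilon)$ by Proposition \ref{P2}. So the second sum in Lemma \ref{Lred} is $O(\beta\varepsilon)$.

Let $e=e_j^\pm$, and let $e^*$ be the other edge of the same gap. Both $\dot\phi\,\Pi$ and $R^{(1)}-\Delta$ are analytic in the disc about $e$. The edge $e$ therefore contributes $\frac12\Res_e\dot\phi\tr(\Delta'\Pi)$. On the boundary of the disc,
\[
\tM^{-1}\tM'=\frac i4\Big(\frac1{\theta-e_j^+}-\frac1{\theta-e_j^-}\Big)J_j+O(\delta).
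\]
We have $\tr(Z\sigma_3)=2$ and $\tr([J_j,Z]\sigma_3)=\mp24i$. Hence \eqref{Airy} gives
\[
\tr(\Delta'\Pi)=-\frac{\phi'}{18\phi^2}+\frac1{6\phi}\Big(\frac1{\theta-e}-\frac1{\theta-e^*}\Big)+O\Big(\frac\delta{N_j}\Big).
\]
By Proposition \ref{P2}, $\dot\phi=O(\beta N_j)$ on this circle, so the error term contributes $O(\beta\delta)$.

Write $\phi=p_0x^{3/2}(1+p_1x+\cdots)$ with $x=\theta-e$. Here $p_0$ is a fixed multiple of $\rho_j^\pm$. Then
\[
\frac{\phi'}\phi=\frac3{2x}+p_1+O(x),\qquad\frac{\dot\phi}\phi=-\frac{3\dot e}{2x}+\frac{\dot p_0}{p_0}-p_1\dot e+O(x),
\]
and the residue of the main terms is
\[
-\frac1{18}\Big(\frac{3\dot p_0}{2p_0}-3p_1\dot e\Big)+\frac16\Big(\frac{\dot p_0}{p_0}-p_1\dot e+\frac{3\dot e}{2(e-e^*)}\Big)=\frac{\dot p_0}{12p_0}+\frac{\dot e}{4(e-e^*)} .
\]
The sum over the two edges is $\frac1{12}\frac d{dt}\log\big(\rho_j^-\rho_j^+(2r_j)^3\big)=\frac16\frac d{dt}\log\Lambda_j$.
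\end{proof}

\begin{lem}\label{Ltheta}
There is a function $\Theta(t)=O(\delta)$ with $\mathcal J(\dot Q,\omega_0)=\dot\Theta+O(\beta\delta)$.
\end{lem}

\begin{proof}
At an edge, $\hat\omega_0=O(|\theta-e|^{-1/2})$ and $\dot\phi=O(|\theta-e|^{1/2})$, so there are no residues. Thus
\[
\mathcal J(\dot Q,\omega_0)=\sum_j\Theta_j\dot\Omega_j,\qquad\Theta_j=-\frac1{4\pi}\oint_{C_j}\tr(\sigma_3\tM^{-1}d\tM).
\]
Regard $\Theta_j$ as a function of independent variables $\Omega\in(\mathbb R/2\pi\mathbb Z)^g$ and $e_k^\pm$. It is $O(\delta)$. The small-norm construction of $X$ applies to complex $e_k^\pm$ in fixed small discs about the $\theta_k$, and there $\Theta_j$ is analytic and bounded. So its derivatives in the $e_k^\pm$ are $O(1)$.

We have $\partial_{\Omega_k}M_k=\frac i2[\sigma_3,M_k]$. Hence $(\partial_{\Omega_k}\tM)\tM^{-1}$ is analytic outside $C_k$ and vanishes at $z=\infty$, while $(\partial_{\Omega_k}\tM)\tM^{-1}+\frac i2\Pi$ is analytic inside $C_k$. Outside $C_k$ it follows that
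\[
(\partial_{\Omega_k}\tM)\tM^{-1}=\frac1{4\pi}\oint_{C_k}\frac{\Pi(z_1)\,dz_1}{z_1-z}.
\]
For $j\ne k$ this yields
\[
\partial_{\Omega_k}\Theta_j=-\frac1{16\pi^2}\oint_{C_j}\oint_{C_k}\frac{\tr\Pi(z)\Pi(z_1)}{(z_1-z)^2}\,dz_1\,dz,
\]
which is symmetric in $j$ and $k$. So the form $\sum\Theta_j\,d\Omega_j$ is closed.

Conjugation by $J$ replaces $\Omega$ by $-\Omega$ and $\sigma_3$ by $-\sigma_3$. Thus each $\Theta_j$ is odd in $\Omega$ and has mean zero, and the form is exact on the torus. Let $\Theta$ be the primitive that vanishes at $\Omega=0$. Then $\Theta=O(\delta)$, and its derivatives in the edges are $O(1)$. Since $\dot e_k^\pm=O(\beta\delta)$, the lemma follows.
\end{proof}

Proposition \ref{Pdiff} follows from \eqref{ident} and Lemmas \ref{Lrem}, \ref{Lres} and \ref{Ltheta}.

\section{Conclusion of the proof of Theorem \ref{T1}}\label{S5}

\subsection{Deformation to algebraic zeros}

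Let $L(\theta)=-2\sum_j\log|e^{i\theta}-e^{i\theta_j}|$. After decreasing $x_0$ and increasing $K$, it satisfies (H1)--(H3) with constant gauges. Fix a large $A$ and put
\[
Q_t=tQ+(1-t)AL,\qquad0\le t\le1 .
\]
This family satisfies (H1)--(H3) with gauges $tq_j+(1-t)A$ and with constants independent of $t$ and $A$. For $\dot Q$ we may take $\hat q_j=q_j+A$.

By \eqref{gauge}, $\delta(t)$ is bounded by a negative power of $\nu$, uniformly in $t$. By (H4), for large $n$ we therefore have $q_j(\delta_j(t))\ge A$ for all $t$. Hence $N_j(t)\ge A$, and Proposition \ref{Pdiff} applies along the whole path.

Consider the set of $t$ for which $2^kA\le N_j(t)<2^{k+1}A$, and put $y=q_j(2^kA/\nu)$. On this set $y/K\le q_j(\delta_j(t))\le y$. Since $t\,q_j(\delta_j(t))\le N_j(t)$, we have $t\le2^{k+1}KA/y$ there. We also have $\beta_j\le2y/(2^kA)$. So the integral of $\beta_j$ over this set is at most $4K$. Summing over $0\le k\le\log_2\nu$ gives
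\[
\int_0^1\frac{\beta_j}{N_j}\,dt\le\frac CA,\qquad\int_0^1\beta\,dt\le C\log\nu .
\]
Integrating Proposition \ref{Pdiff}, we obtain
\begin{equation}\label{compare}
\limsup_{n\to\infty}|\mathcal R_n(Q)-\mathcal R_n(AL)|\le C/A,
\end{equation}
with $C$ independent of $A$.

\subsection{Computing the constant}

\begin{proof}[Proof of Theorem \ref{T1}]
Widom's formula \eqref{widom} applies both to $f$ and to $fe^{-AL}$. The factors that couple the $\theta_j$ to the $\vartheta_k$ cancel the term $\sum\alpha_kAL(\vartheta_k)$ in $\mathcal R_n(AL)$. Proposition \ref{P3}, with $\gamma=0$, gives $\Lambda_j\to A/2$. By scaling, $\E_\nu(AL)=A^2\E_{\nu/A}(L)$. The expansion of the Barnes function gives
\[
\log\frac{G(1+A)^2}{G(1+2A)}=-A^2\log A+\Big(\frac32-2\log2\Big)A^2-\frac1{12}\log\frac A2+\zeta'(-1)+O(A^{-2}).
\]
Combining these facts, we find that for fixed $A$, as $n\to\infty$,
\begin{equation}\label{RAL}
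\mathcal R_n(AL)=A^2\mathfrak e(\nu/A)+g\zeta'(-1)+O(A^{-2})+o(1),
\end{equation}
where
\[
\mathfrak e(x)=\E_x(L)+g\log x+g\Big(\frac32-2\log2\Big)-2\sum_{j<k}\log|e^{i\theta_j}-e^{i\theta_k}|
\]
does not depend on $A$ or $f$.

We claim that $\mathfrak e(x)\to0$ as $x\to\infty$. Take $f=1$, and apply \eqref{compare} and \eqref{RAL} with both $A$ and $2A$. For all large $x$ in the lattice $(2A)^{-1}\mathbb N$ we get
\[
|\mathfrak e(2x)-4\mathfrak e(x)|\le CA^{-3}.
\]
The logarithmic energy on the circle is non-negative, $L$ is bounded below, and $\int L\,dm=0$. So $-Cx\le\E_x(L)\le0$, and hence
\[
\mathfrak e(x)=\sum_{k\ge0}4^{-k-1}\big(4\mathfrak e(2^kx)-\mathfrak e(2^{k+1}x)\big)=O(A^{-3})
\]
at large lattice points. The function $x\mapsto\E_x(L)$ is convex, and we have just shown that it is $O(\log x)$ on the lattice. Its slope therefore tends to zero, and $\limsup|\mathfrak e(x)|\le CA^{-3}$ as $x\to\infty$ through all real values. Since $A$ is arbitrary, the claim follows.

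For general $f$, \eqref{compare} and \eqref{RAL} now give $\limsup|\mathcal R_n(Q)-g\zeta'(-1)|\le C/A$. Let $A\to\infty$.
\end{proof}

\subsection{The corollaries}

\begin{lem}\label{Lstep}
When $n$ is replaced by $n+1$, the quantity $r_je^{i\Omega_j}$ is multiplied by $e^{i\theta_j}(1+O(\varepsilon))$.
\end{lem}

\begin{proof}
Multiplying $\nu$ and $Q$ by the same constant leaves the gaps unchanged and multiplies $v$ by that constant. So $\nu\partial_\nu r_j=-\dot r_j$ and $\nu\partial_\nu\tilde v=\tilde v-\partial_t\tilde v$, where the deformation has $\dot Q=Q$ and $\beta=1$. The oscillation of $v$ is $O(\nu\delta\log\nu)$ and $|v'|\le C\nu$, so $\tilde v=O(\nu\varepsilon)$. Now apply Proposition \ref{P2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By Cauchy's estimates, the hypothesis on $Q$ may be differentiated in smaller sectors. This gives (H1)--(H4) with $q_j=\max(1,x^{-\gamma_j})$, as well as the hypotheses of Proposition \ref{P3}. The formulas for $r_j$ and $\Lambda_j$ follow.

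Next, $\kappa_n^2=\kappa_0^2\prod_{k=1}^n(1-|\Phi_k(0)|^2)^{-1}$. By Theorem \ref{T2}, $|\Phi_k(0)|^2=\frac14|\sum_jr_je^{i\Omega_j}|^2+o(\delta^2)$, with the right side taken at degree $k$. By Lemma \ref{Lstep}, each cross term $y_k=r_jr_le^{i(\Omega_j-\Omega_l)}$, $j\ne l$, satisfies $y_{k+1}=e^{i(\theta_j-\theta_l)}y_k+o(\delta^2)$. Summing this relation shows that $\sum y_k$ is negligible compared with $\sum\delta^2$, which diverges when $\max\gamma_j\ge1$. This gives the formula for $\log\kappa_n^2$. Formula \eqref{example} is derived in Appendix \ref{AppB}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
The numbers $y_k=\Phi_k(0)$ are real. The Geronimus relations \cite[Theorem 13.1.7]{Simon} read
\[
2a_n=(1-y_{2n})y_{2n-1}-(1+y_{2n})y_{2n+1},\qquad4b_n^2=(1+y_{2n})(1-y_{2n+1}^2)(1-y_{2n+2}).
\]
By Theorem \ref{T2} and Lemma \ref{Lstep},
\[
y_{2n+k}=\frac12\sum_jr_j\cos(\Omega_j+k\theta_j)+O(\delta\varepsilon+1/n),\qquad|k|\le2 .
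\]
Substitute this, and combine the terms from $\theta_j$ and $-\theta_j$, whose phases are opposite. For $w_0=e^{-1/x^2}$ the function $u$ is even about $\theta_1=\pi/2$, so $\Omega_1=n\pi$. Corollary \ref{C1} gives $r_1\sim(2n)^{-1/3}$.
\end{proof}

\appendix
\section{Estimates for the equilibrium measure}\label{AppA}

\subsection{Proof of Proposition \ref{P1}}

We construct $\mu$ directly. Consider trial gaps with
\[
l_j:=\log\frac{e_j^+-\theta_j}{\theta_j-e_j^-}\in[-K_1,K_1],\qquad r_j\in[\delta_j/K_2,\,K_2\delta_j].
\]
We choose first $K_1$ and then $K_2$ large, and finally take $\varepsilon$ small. Let $\B$ be the complement of the trial gaps. Call $y\in\B$ \emph{near} if $|y-\theta_j|\le x_0$, and \emph{far} otherwise. By (H1),
\begin{equation}\label{L1}
\int_\B\frac{|Q'|}s\,dm\le C\nu\delta\log\nu .
\end{equation}

Define
\[
H(\theta)=\nu+\int_\B\cot\frac{y-\theta}2\,\frac{Q'(y)}{s(y)}\,dm(y),\qquad F=sH\quad(\Im\theta>0).
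\]
The Schwarz formula for $1/s$ reads
\begin{equation}\label{schwarz}
\int_\B\cot\frac{y-\theta}2\,\frac{dm(y)}{s(y)}=\frac i{s(\theta)},\qquad\Im\theta>0 .
\end{equation}
Hence, in the upper half of $\U_\eta$,
\begin{equation}\label{h1}
F=iQ'+sh,\qquad h(\theta)=\nu+\int_\B\cot\frac{y-\theta}2\,\frac{Q'(y)-Q'(\theta)}{s(y)}\,dm(y).
\end{equation}
The function $h$ is holomorphic in $\U_\eta$ and real on the real axis. We impose the $2g$ real equations
\begin{equation}\label{eqs}
H(\tau_j)=0,\qquad\mathcal G_j:=Q(e_j^+)-Q(e_j^-)-\int_{e_j^-}^{e_j^+}\Im\big[s_+(H-H(\tau_j))\big]\,d\theta=0 .
\end{equation}

\emph{Step 1: the equations have a solution.} Interchanging the integrals gives
\[
\mathcal G_j=Q(e_j^+)-Q(e_j^-)-\int_\B k_jQ'\,dy,\qquad
k_j(y)=\frac1{2\pi s(y)}\int_{e_j^-}^{e_j^+}\frac{|s(\theta)\sin\frac{\theta-\tau_j}2|}{\sin\frac{y-\theta}2\,\sin\frac{y-\tau_j}2}\,d\theta .
\]
Here $0<k_j(y)\le Cr_j^2\big/\big(s(y)\sin^2\frac{y-\tau_j}2\big)$, with $C$ independent of $K_1$ and $K_2$.

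Suppose $l_j=K_1$, and put $x=e_j^+-\theta_j\in[r_j,2r_j]$. By (H2) and (H3),
\[
Q(e_j^+)-Q(e_j^-)\le(K-K_1/K)\,q_j(x).
\]
In $-\int k_jQ'$, the near points to the left of the gap contribute negatively. Those to the right contribute at most $Cq_j(x)$, with $C$ independent of $K_1$ and $K_2$. The far points contribute $O(r_j^2\nu\varepsilon)$ by \eqref{L1}, which is negligible compared with $q_j(x)$. So $\mathcal G_j<0$ if $K_1$ is large. In the same way, $\mathcal G_j>0$ when $l_j=-K_1$.

In $H(\tau_j)$ the far points contribute $O(\nu\varepsilon)$. By (H1) and (H3), the near points contribute a negative amount comparable to $q_j(r_j)/r_j$, with constants independent of $K_2$. This ratio is at most $\nu/K_2$ when $r_j=K_2\delta_j$, and at least $K_2\nu$ when $r_j=\delta_j/K_2$. For large $K_2$, therefore, $H(\tau_j)$ has opposite signs on these two faces. The Poincar\'e--Miranda theorem now gives a solution of \eqref{eqs}, which we fix.

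\emph{Step 2: bounds on $h$.} If $d\ge x_0/2$, then \eqref{h1} and \eqref{L1} give $h=\nu(1+O(\varepsilon))$ in $\U_{\eta/2}$. Let $d\le x_0/2$. The integral in \eqref{schwarz} vanishes at $\theta=\tau_j$. Using this and $H(\tau_j)=0$, we obtain
\begin{equation}\label{h2}
h(\theta)=\sin\frac{\theta-\tau_j}2\int_\B\frac{Q'(y)-Q'(\theta)}{\sin\frac{y-\theta}2\,\sin\frac{y-\tau_j}2}\,\frac{dm(y)}{s(y)} .
\end{equation}
For $d\ge c'\delta_j$ we have $|Q'(\theta)|\le CN_j/d$, so the far points contribute $O(\nu\varepsilon)$.

Let $\theta\in\B$. By (H3), every near point makes a non-negative contribution to \eqref{h2}. The points within $\delta_j$ of the edge on the opposite side of the gap contribute at least $c\nu$, because there $|Q'(y)-Q'(\theta)|\ge|Q'(y)|\ge c\nu$. Hence $h\ge c\nu$ on $\B$.

For the upper bound, the points with $|y-\theta|\le cd$ contribute $O(N_j/d)$, by Cauchy's estimate for $Q''$. At the other near points $|y-\theta|\ge c\max(d,|y-\tau_j|)$. There the term $Q'(y)$ contributes $O(\nu)$, and the term $Q'(\theta)$ contributes $O\big(N_jd^{-1}\log(2+d/\delta_j)\big)=O(\nu)$. So $|h|\le C\nu$.

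\emph{Step 3: identification of $\mu$.} Since $H(\tau_j)=0$, the function $F$ is continuous up to the real axis. On the gaps $\Re F=0$. On $\B$ we have $\Re F=sh\ge0$ and $\Im F=Q'$. Put $\rho=\Re F$; its mean is $\Re F(i\infty)=\nu$.

The equations $\mathcal G_j=0$ say that there is a periodic $C^1$ function $v$ with $v'=\Im F$ and $v=Q$ on $\B$. Then $\rho=\nu-\tilde v'$. Comparing Fourier coefficients shows that $v$ has the form \eqref{defs}, with $d\mu=\rho\,dm$.

Off the support of $\mu$, this function $v$ is strictly concave. So $U=Q-v$ is strictly convex on $(e_j^-,\theta_j)$ and on $(\theta_j,e_j^+)$. Since $U=U'=0$ at the edges, $U>0$ in the gaps. These are the Euler--Lagrange conditions, which characterize the equilibrium measure \cite[Chapter I]{ST}.

Concavity in the gaps, together with $v'=Q'$ on $\B$, gives $|v'|\le C\nu$. In the gaps $F$ is imaginary, so $U'=Q'-\Im F=is_+h$. This gives $U\ge cN_j$ at a small fixed multiple of $\delta_j$ from the edges, and $U$ increases from there towards $\theta_j$. Finally, for $d\le c\delta_j$ we have $|U'|\ge N_j/(Kd)-C\nu\ge cN_j/d$. This proves (c) and completes the proof. \qed

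\subsection{Proof of Proposition \ref{P2}}

The integrals over $\B$ can be written as contour integrals around the bands. So $h$ and the equations \eqref{eqs} are $C^1$ in $t$ and the edges. At a solution, take any variation $(\dot Q,\dot e_1^\pm,\dots,\dot e_g^\pm)$ that satisfies the linearized equations, and let $\dot F$ be the corresponding variation of $F$.

The function $\dot F$ has no pole at $\tau_j$, and by \eqref{h1} it is $O(|\theta-e|^{-1/2})$ at each edge $e$. We have $\Im\dot F=\dot Q'$ on $\B$, $\Re\dot F=0$ on the gaps, $\Re\dot F(i\infty)=0$, and
\begin{equation}\label{lin}
\int_{e_j^-}^{e_j^+}\Im\dot F\,d\theta=\dot Q(e_j^+)-\dot Q(e_j^-)=O(\beta N_j).
\end{equation}
Thus $s\dot F$ is real on the gaps, and it is bounded apart from simple poles at the $\tau_k$. It follows that, for some real $\xi_k$,
\[
s\dot F=\mathcal C+\sum_k\xi_k\cot\frac{\tau_k-\theta}2,\qquad\mathcal C(\theta)=\int_\B\cot\frac{y-\theta}2\,s(y)\dot Q'(y)\,dm(y).
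\]

Let $d_*=\max(d,\delta_j)$. At distance $\asymp d_*$ from $\theta_j$, the density $s\dot Q'$, extended by zero to the gaps, has size $O(\beta N_j/d_*)$ and is H\"older continuous of order $\frac12$ on the scale $d_*$. Therefore
\begin{equation}\label{Cb}
|\mathcal C(\theta)|\le C\beta\nu\Big(\frac{\delta_j}{d_*}\log\frac{2d_*}{\delta_j}+\delta\log\nu\Big).
\end{equation}
Over the $j$th gap, $\int d\theta/|s|=O(\delta_j)$ and $\int\Im\big(s_+^{-1}\cot\frac{\tau_j-\theta}2\big)d\theta=2\pi+O(\delta)$. So \eqref{lin} gives $|\xi_j|\le C\beta N_j+C\delta_j\sum_k|\xi_k|$, and hence $|\xi_j|\le C\beta N_j$.

Consequently $s\dot F$ obeys the bound \eqref{Cb} on $\B$ and in the upper halves of the discs $|\theta-e_j^\pm|\le c\delta_j$. The function $s\dot\rho=s\dot F-is\dot Q'$ is analytic in these discs and real on the real axis, so it is $O(\beta\nu)$ there. Its value at an edge $e$ is $-\frac12(s^2)'(e)\,h(e)\,\dot e$, which gives $|\dot e|\le C\beta\delta_j$. Integrating over $\B$ gives $\int_\B|\dot\rho|\le C\beta\nu\varepsilon$. Since $\tilde v'=\nu-\rho$ and $\tilde v$ has mean zero, the bound on $\partial_t\tilde v$ follows.

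If $\dot Q=0$, the same argument with $\beta=0$ gives $\dot e_j^\pm=0$. So the Jacobian of \eqref{eqs} with respect to the edges is nonsingular, and the implicit function theorem gives a local $C^1$ family of solutions. By Steps 2 and 3 above, and the uniqueness of the equilibrium measure, this family consists of the true edges. \qed

\subsection{Proof of Proposition \ref{P3}}

Rescale $\theta-\theta_j$ by $r_j$, and $Q$ by $q(r_j)$. By (H1) and Vitali's theorem, the rescaled $Q'$ converges locally uniformly, together with its derivative. The far points are negligible, and (H1) provides dominated convergence in the integrals below.

Pass to a subsequence along which $(\tau_j-\theta_j)/r_j\to\tau\in(-1,1)$. The equation $\mathcal G_j=0$ becomes
\[
-\int_{1-\tau}^{1+\tau}\frac{dy}{y^{1+\gamma}}+\int_1^\infty\Big(\frac1{(y+\tau)^{1+\gamma}}-\frac1{(y-\tau)^{1+\gamma}}\Big)\Big(\frac y{\sqrt{y^2-1}}-1\Big)dy=0 .
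\]
Both terms have the sign of $-\tau$, so $\tau=0$. The equation $H(\tau_j)=0$ and formula \eqref{h2} then give
\[
\frac{\nu r_j}{q(r_j)}\to\frac2\pi\int_1^\infty\frac{y^{-1-\gamma}\,dy}{\sqrt{y^2-1}}=\mathsf B(\gamma),\qquad
\frac{r_jh(e_j^\pm)}{q(r_j)}\to\frac2\pi\int_1^\infty\frac{y-y^{-1-\gamma}}{(y^2-1)^{3/2}}\,dy=(1+\gamma)\mathsf B(\gamma).
\]
The last integral is evaluated by parts. Since $\rho_j^\pm\sim h(e_j^\pm)\sqrt{2/r_j}$, we obtain $\Lambda_j\sim(1+\gamma)\nu r_j/4$. \qed

\section{The weight $\exp(-2a/\sin^2\frac\theta2)$}\label{AppB}

Here $\nu=n$. Define $\sigma\in(0,1)$ by $n\sigma^3=a(1-\sigma^2)$, and take the gap $(-r,r)$ with $\sin\frac r2=\sigma$. For this choice the poles of
\[
F=iQ'+s\Big(n+\frac{2a}{\sigma\sin^2\frac\theta2}\Big)
\]
at $\theta=0$ cancel, and $F(i\infty)=n$. The gap condition holds by symmetry. As in Step 3 above, $\rho=\Re F$ is the equilibrium density for every $a>0$. The substitution $y=\cot\frac\theta2$ gives
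\[
\partial_a\E_n=2\int\frac{d\mu}{\sin^2\frac\theta2}=\frac{n(3+\sigma^2)}{2\sigma}.
\]
Since $\E_n\to0$ as $a\to0$, integration yields
\[
\E_n=n^2\Big(\frac{2\sigma^2}{1-\sigma^2}-\frac12\log(1-\sigma^2)-\frac{\sigma^2}4\Big).
\]
With $x=(a/n)^{2/3}$ we have $\sigma^2=x-\frac23x^2+\frac13x^3+O(x^4)$, and so
\[
\E_n=n^2\Big(\frac94x+\frac34x^2-\frac1{12}x^3+O(x^4)\Big).
\]
By Proposition \ref{P3}, $\Lambda_1\sim\frac32a^{1/3}n^{2/3}$. Substituting these into \eqref{main} gives \eqref{example}.

\end{document}
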